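\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Fd}{F_{\rm dyn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title[Pinning with Inertia]{A proof of pinning for elastic interfaces with inertia and memory in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an elastic interface on $\Z^d$, driven through a random medium by a small force, is pinned for every mass and every integrable passive memory kernel. These dynamics have no comparison principle in general. The result covers all dimensions, short- and long-range elasticity, and all nonzero, centered, bounded Lipschitz pinning forces with finite range of dependence. The threshold is at least a constant divided by the quality factor of the dynamics. In strongly pinning periodic media we prove that this order is exact, uniformly in the size of the system. We also prove Katriel's conjecture that discrete sine-Gordon rings have no travelling waves at small force.
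\end{abstract}

\maketitle

\section{Introduction}

{\sl Pinning} is the existence of a threshold
\begin{equation}\label{eq:pos}
\Fd>0
\end{equation}
below which an applied force cannot keep an elastic body moving through a disordered medium. It is the starting point of the theories of dislocation glide, crack fronts, faults and charge-density waves \cite{F98}. For overdamped motion the question is a static one. By the no-passing rule \cite{Mid}, a moving interface cannot overtake a stationary one, so it suffices to construct a stationary barrier.

Inertia and viscoelastic relaxation destroy this rule. A segment that jumps forward overshoots, and the transient stress can carry its neighbors across configurations that are statically stable. Ramanathan and Fisher \cite{RF} and Schwarz and Fisher \cite{SF} found that motion then persists below the static threshold; see also \cite{JLR,RR}. Stationary barriers therefore no longer decide whether \eqref{eq:pos} holds. The vibrations produced by the motion might act like a temperature and sustain creep under arbitrarily small forces.

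In this article, we exclude this possibility. For a lattice interface with mass $m$, damping $\gamma$ and a passive memory kernel of total weight $\mu$, we prove
\[
\Fd\ge \frac{c\,\gamma}{\gamma+\sqrt m+\mu},
\]
where $c>0$ depends only on the elasticity and on the law of the medium. The pinning force has mean zero and may be arbitrarily weak.

Earlier proofs of pinning use the comparison principle. They treat periodic media \cite{DY}, Poisson obstacles of one sign \cite{DDS,DST}, and certain one-dimensional media with mean zero \cite{DJS}. Baesens and MacKay \cite{BM} found an order that is still preserved when $m/\gamma^2$ is small; see also \cite{FIM}. To our knowledge, \eqref{eq:pos} has not been proved for an interface in a centered random medium when inertia or memory breaks this order. Even for a finite ring of pendula, Katriel \cite[Section~3]{Kat} left open whether underdamped travelling waves can exist at arbitrarily small force. We answer this question as well.

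Our proof applies comparison arguments to the running maximum of the interface. If little energy is dissipated per unit distance, the running maximum sweeps out an approximate foliation by equilibria. The leaves of such a foliation minimize the energy. This is the Weierstrass principle, proved for lattices in \cite{SL} and for nonlocal equations in \cite{CEF}; Lemma~\ref{lem:cal} is a quantitative version. But the interface cannot anticipate the medium ahead, which now and then offers a lower energy. The idea that rare regions pin at weak disorder appears in the physics literature \cite{F85,CDR}. Measuring dissipation by force times speed is familiar from rate-independent systems \cite{MRS}.

Section~\ref{sec:model} states the results. Section~\ref{sec:energy} reduces pinning to a friction inequality, which is proved for random media in section~\ref{sec:random}. Section~\ref{sec:periodic} contains the lower and upper bounds for periodic media.

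\subsection{The model and the main results}\label{sec:model}
Let $d\ge1$. The height $u_x(t)\in\R$ of the interface at $x\in\Z^d$ solves
\begin{equation}\label{eq:main}
m\ddot u_x+\gamma\dot u_x+(\mathcal K\dot u)_x=g_x,\qquad g_x:=(Lu)_x+f_x(u_x)+F,
\end{equation}
with $m\ge0$, $\gamma>0$ and $F\in\R$. The elastic force is
\[
(Lw)_x=\sum_yJ(x-y)(w_y-w_x),
\]
where $J(0)=0$ and either $J(x)=\mathbf 1_{|x|=1}$ (short range) or $J(x)=|x|^{-d-\alpha}$ with $\alpha>0$ (long range). We put $\kappa=\sum_xJ(x)$. The memory term is
\[
(\mathcal Kw)_x(t)=\sum_y\int_0^tK(x-y,t-s)w_y(s)\,ds,\qquad \mu:=\sum_x\int_0^\infty|K(x,t)|\,dt<\infty .
\]
We assume that it is {\sl passive}: $\sum_x\int_0^Tw_x(\mathcal Kw)_x\,dt\ge0$ for all $T$ and all continuous $w$ supported on finitely many sites. Examples are $\mathcal K=0$ and the viscoelastic stress overshoot $\mathcal Kw=-\mu_0\int_0^te^{-(t-s)/t_0}Lw(s)\,ds$ with $\mu_0,t_0>0$. The {\sl quality factor} is
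\[
Q:=1+\frac{\sqrt m+\mu}{\gamma}.
\]
The initial data are $u(0)=u^0$ and, if $m>0$, $\dot u(0)=v^0$.

\begin{definition}[Random medium]\label{def:random}
The functions $f_x$, $x\in\Z^d$, are independent copies of a stationary process $f:\R\to\R$ such that
\begin{enumerate}
\item $|f|\le A$ and $f$ is $A$-Lipschitz, for a deterministic $A$,
\item $\E f(0)=0$ and $\P(f(0)\ne0)>0$,
\item $f|_{(-\infty,0]}$ and $f|_{[1,\infty)}$ are independent.
\end{enumerate}
Initial data are admissible if $(u^0,v^0)$ is a stationary field on $\Z^d$, bounded by a deterministic constant and independent of the medium.
\end{definition}

Any finite range of dependence reduces to (3) by rescaling $u$, and a nonzero mean can be absorbed in $F$. For instance, let $\chi$ be the mollified indicator function of a union of short intervals centered at Poisson points. Then the random force $\chi-\E\chi$ and the force $-\chi'$ of a random potential are both allowed. A flat interface launched at any speed is admissible.

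We call a solution {\sl pinned} if, for every $x$, we have $\E\sup_{t\ge0}|u_x(t)|<\infty$ and, almost surely,
\[
\int_0^\infty\dot u_x^2\,dt<\infty,\qquad \lim_{t\to\infty}g_x(t)=0 .
\]
The {\sl dynamic threshold} $\Fd$ is the supremum of all $F_0\ge0$ such that, for $|F|<F_0$, every solution with admissible data is pinned.

\begin{theorem}[Pinning in random media]\label{thm:main}
For every random medium there is $c>0$, depending only on $d$, $J$ and the law of $f$, such that for all $m\ge0$, $\gamma>0$ and passive $\mathcal K$,
\[
c/Q\le\Fd\le A .
\]
\end{theorem}
\begin{proof}
The lower bound follows from Proposition~\ref{prop:reduce} and Theorem~\ref{thm:friction}. For a pinned solution, dominated convergence gives $\E g_0(t)\to0$. Stationarity gives $\E g_0(t)\ge F-A$, so $F\le A$.
\end{proof}

\begin{definition}[Periodic medium]
The $f_x$ are deterministic, bounded by $A$, $A$-Lipschitz, and $1$-periodic with mean zero. They are $N$-periodic in each coordinate of $x$, and all $N$-periodic initial data are admissible. The medium is {\sl $\delta$-strong}, for $\delta>0$, if for each $x$ there are $a<a'\le a+1$ with
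\begin{equation}\label{eq:strong}
f_x(a')-f_x(a)\ge\kappa(a'-a)+\delta .
\end{equation}
\end{definition}

Condition \eqref{eq:strong} is a form of Labusch's criterion \cite{Lab}. It holds for $f_x(a)=\sigma\sin2\pi(a+\varphi_x)$ with arbitrary phases if $2\pi|\sigma|>\kappa$.

\begin{theorem}[Pinning in periodic media]\label{thm:per}
Consider a periodic medium.
\begin{enumerate}
\item If it is $\delta$-strong, then $\Fd\ge c/Q$. If moreover $m>0$ and $\mathcal K=0$, then $\Fd\le C/Q$. The constants $c,C>0$ depend only on $\kappa,A,\delta$.
\item If $f_x(a)=\sigma\sin2\pi(a+\varphi_x)$ with any $\sigma\ne0$, then $\Fd\ge c/Q$, where $c>0$ depends only on $J$ and the medium.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:reduce}, \ref{prop:perlow} and \ref{prop:perup}.
\end{proof}

Katriel's conjecture \cite{Kat} concerns the ring
\[
\ddot\phi_j+\gamma_0\dot\phi_j+\sin\phi_j=F+k_0(\phi_{j+1}-2\phi_j+\phi_{j-1}),\qquad \phi_{j+N}=\phi_j+2\pi q,
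\]
with $q$ a positive integer. It asserts that for all $\gamma_0,k_0>0$ there is no travelling wave if $F>0$ is small enough. This follows from part (2) on substituting $\phi_j=2\pi(u_j+jq/N)$ and dividing by $2\pi k_0$. In fact all solutions are then bounded.

\begin{remark}
We do not claim that the order $1/Q$ is optimal in random media. Nor do we determine the dependence of $c$ on the strength of the disorder.
\end{remark}

\section{Existence and Energy}\label{sec:energy}

This section applies to both kinds of media. In the periodic case we translate the medium and the data by a uniform random vector in $\{0,\dots,N-1\}^d$, which makes them jointly stationary. We set $\Lambda=2\kappa+A$. Unless stated otherwise, $C$ depends here only on $\kappa$ and $A$, while $C'$ may depend on everything except the final time $T$.

\begin{proposition}[Existence]
On every interval $[0,T]$, equation \eqref{eq:main} has a unique solution with $u,m\dot u\in C^1([0,T];\ell^\infty(\Z^d))$. It is jointly stationary with the medium, and $u,\dot u$ obey deterministic bounds on $[0,T]$.
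\end{proposition}
\begin{proof}
Write $u=u^0+\int_0^tw$. The equation reads $mw=mv^0+\int_0^t(g-\gamma w-\mathcal Kw)$ if $m>0$, and $\gamma w=g-\mathcal Kw$ if $m=0$. The map $u\mapsto g$ is Lipschitz on $\ell^\infty$, and $\sum_x\int_0^\infty e^{-\lambda t}|K|\,dt\to0$ as $\lambda\to\infty$. Hence both fixed point problems are contractions in the norm $\sup_te^{-\lambda t}\|w(t)\|_\infty$ for large $\lambda$. The iteration gives the remaining claims.
\end{proof}

For a bounded stationary field $w$, write $\av w=\E w_0$ and $\|w\|^2=\av{w^2}$. The operator $L$ is symmetric for this inner product, with norm at most $2\kappa$. The elastic energy density is
\[
\mathcal E(w)=-\tfrac12\av{wLw}=\tfrac14\sum_yJ(y)\,\E(w_y-w_0)^2,
\]
and the Cauchy--Schwarz inequality gives $\|Lw\|^2\le4\kappa\,\mathcal E(w)$. Fix $T$ and put
\[
H=\av{\max_{t\le T}|u(t)-u^0|},\qquad X^2=\int_0^T\|\dot u\|^2dt,\qquad Y^2=\int_0^T\|g\|^2dt .
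\]

The potential of the medium grows sublinearly: for every $\eta>0$,
\begin{equation}\label{eq:sub}
\av{\sup_{a\in\R}\Big(\Big|\int_{u^0}^{u^0+a}f\Big|-\eta|a|\Big)}<\infty .
\end{equation}
This is clear in the periodic case. In the random case, the integrals $\int_j^{j+1}f$ with $j$ of fixed parity are independent, bounded and centered, so \eqref{eq:sub} follows from Hoeffding's inequality and a union bound.

\begin{lemma}[Force times speed]\label{lem:work}
For every $\eta>0$,
\[
XY\le CQ(|F|+\eta)H+C' .
\]
If $H$ is bounded uniformly in $T$, then so are $X$ and $Y$.
\end{lemma}
\begin{proof}
Apply passivity to the restriction of $\dot u$ to a cube, take expectations, divide by the volume and let the cube grow. This gives $\int_0^T\av{\dot u\,\mathcal K\dot u}dt\ge0$. Multiplying \eqref{eq:main} by $\dot u$ and using \eqref{eq:sub}, we obtain
\begin{equation}\label{eq:energy}
\tfrac m2\|\dot u(T)\|^2+\mathcal E(u(T))+\gamma X^2\le W:=(|F|+\eta)H+C' .
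\end{equation}
Next multiply \eqref{eq:main} by $g$ and integrate the inertial term by parts in time. We have $\|\dot g\|\le\Lambda\|\dot u\|$ and, by Young's inequality, $\int_0^T\|\mathcal K\dot u\|^2dt\le\mu^2X^2$. Thus
\[
Y^2\le\sqrt m\,b+m\Lambda X^2+(\gamma+\mu)XY,\qquad b:=\sum_{t\in\{0,T\}}\sqrt m\,\|\dot u(t)\|\,\|g(t)\| .
\]
By \eqref{eq:energy}, $b\le\frac m2\|\dot u(T)\|^2+\|Lu(T)\|^2+C'\le4\kappa W+C'$. Solving the quadratic inequality gives
\[
Y\le(\gamma+\mu+\sqrt{m\Lambda})X+m^{1/4}b^{1/2}.
\]
Hence $XY\le(\gamma+\mu+\sqrt{m\Lambda}+\sqrt m)X^2+b\le CQW+C'$. Both claims follow.
\end{proof}

We now introduce the running maximum, its advance, and the static force acting on it:
\[
M_x(t)=\max_{0\le s\le t}u_x(s),\qquad h_x=M_x-u_x^0,\qquad r_x=(LM)_x+f_x(M_x).
\]
To avoid end effects, we extend $M$ from $[0,T]$ to $[-1,T+1]$ by $M(t)=u^0+t$ for $t<0$ and $M(t)=M(T)+t-T$ for $t>T$. The {\sl cost} at $x$ is
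\[
R_x=\int_{-1}^{T+1}|r_x|\,dM_x .
\]

\begin{lemma}[Cost of the running maximum]\label{lem:cost}
For every $\eta>0$,
\[
\av R\le CQ(|F|+\eta)H+C' .
\]
\end{lemma}
\begin{proof}
The function $M_x$ is Lipschitz. For almost every $t\in(0,T)$ with $\dot M_x>0$, we have $M_x=u_x$ and $\dot M_x=\dot u_x$. Since $M\ge u$ at all sites and $J\ge0$, it follows that $r_x\ge g_x-F$ at these times. The negative part of $r$ therefore satisfies
\[
\av{\int_0^Tr_-\,dM}\le XY+|F|H .
\]
By the chain rule and \eqref{eq:sub},
\[
\av{\int_0^Tr\,dM}=\mathcal E(u^0)-\mathcal E(M(T))+\av{\int_{u^0}^{M(T)}f}\le\eta H-\mathcal E(M(T))+C' .
\]
The two added time intervals contribute at most
\[
2A+\|Lu^0\|+\|LM(T)\|\le\mathcal E(M(T))+C'
\]
to $\av R$. Now use $|r|=r+2r_-$ and Lemma~\ref{lem:work}.
\end{proof}

The field $-u$ solves \eqref{eq:main} with force $-F$ in the reflected medium $a\mapsto-f_x(-a)$. Each class of media in Theorems~\ref{thm:main} and \ref{thm:per} is invariant under this reflection.

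\begin{proposition}[Friction implies pinning]\label{prop:reduce}
Suppose that both $u$ and $-u$ satisfy the friction inequality
\begin{equation}\label{eq:friction}
\av{h(T)}\le C_*(1+\av R)\qquad\text{for all }T.
\end{equation}
Then $u$ is pinned if $|F|\le c_0/(C_*Q)$, where $c_0>0$ depends only on $\kappa$ and $A$.
\end{proposition}
\begin{proof}
Adding the two inequalities and using Lemma~\ref{lem:cost}, we get
\[
H\le CC_*Q(|F|+\eta)H+C'.
\]
Take $c_0=1/(4C)$ and $\eta=c_0/(C_*Q)$. Since $H$ is finite, $H\le2C'$ for all $T$. By Lemma~\ref{lem:work}, the functions $\dot u_x$, $g_x$ and $\dot g_x$ belong to $L^2(0,\infty)$ almost surely. In particular $g_x(t)\to0$.
\end{proof}

The next lemma bounds the distance that one site can travel while nearby sites are out of equilibrium. For a set of times $S\subset[0,T]$, let
\[
Z_x(S)=\#\{\lfloor h_x(t)\rfloor:t\in S\}.
\]

\begin{lemma}[Counting]\label{lem:count}
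Let $B'\subset\Z^d$ be a ball centered at $0$, let $0<\eps\le1$, and let
\[
S=\Big\{t\in[0,T]:\max_{x\in B'}|r_x(t)|>\eps\Big\}.
\]
Then $Z_0(S)\le C\sum_{x\in B'}R_x$, where $C$ depends only on $\Lambda$, $B'$ and $\eps$.
\end{lemma}
\begin{proof}
For $-1\le t\le t'\le T+1$,
\begin{equation}\label{eq:oneside}
r_y(t')-r_y(t)\ge\sum_xJ(x-y)\big(M_x(t')-M_x(t)\big)-\Lambda\big(M_y(t')-M_y(t)\big),
\end{equation}
and each term of the sum is nonnegative. Let $t\in[0,T]$ and $|r_y(t)|=\lambda$. Follow $M_y$ forward from $t$ if $r_y(t)>0$, and backward otherwise. By \eqref{eq:oneside}, $|r_y|\ge\lambda/2$ while $M_y$ covers the distance $\min\{1,\lambda/(2\Lambda)\}$.

Let $\lambda_{y,j}$ be the supremum of $|r_y(t)|$ over $t\in[0,T]$ with $\lfloor h_y(t)\rfloor=j$. Let $R_{y,j}$ be the part of $R_y$ coming from $h_y\in[j-1,j+2]$. We have shown that
\begin{equation}\label{eq:cell}
\min\Big\{\frac{\lambda_{y,j}}2,\frac{\lambda_{y,j}^2}{4\Lambda}\Big\}\le R_{y,j},\qquad\text{where}\quad\sum_jR_{y,j}\le3R_y .
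\end{equation}
Consequently $S_y=\{t\in[0,T]:|r_y(t)|>\eps\}$ satisfies $Z_y(S_y)\le12\Lambda\eps^{-2}R_y$.

Now let $|x-y|=1$, so that $J(x-y)=1$. By \eqref{eq:cell}, $\lambda_{y,j}\le2\Lambda+2R_{y,j}$. By \eqref{eq:oneside}, $M_x$ therefore advances by at most $2\lambda_{y,j}+\Lambda\le5\Lambda+4R_{y,j}$ during the times in $[0,T]$ with $\lfloor h_y\rfloor=j$. For every $S'\subset[0,T]$ this yields
\[
Z_x(S')\le(5\Lambda+2)Z_y(S')+12R_y .
\]
Iterate this with $S'=S_y$ along a path from $y$ to $0$ in $B'$, and sum over $y\in B'$.
\end{proof}

\section{Lower Bound in Random Media}\label{sec:random}

We prove \eqref{eq:friction} for the media of Definition~\ref{def:random}. All constants and parameters in this section depend only on $d$, $J$ and the law of $f$.

Let $p=3$ in the short-range case and $p=\lceil d+\alpha\rceil+1$ in the long-range case. Fix $\nu\in(0,\frac12]$ with $\sum_yJ(y)|y|^{2\nu}<\infty$. A large integer $\ell$ and a small $\eps\in(0,1]$ will be chosen in Proposition~\ref{prop:two}. Put
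\[
B=\{0,\dots,\ell-1\}^d,\qquad B'=\{x\in\Z^d:|x|<2d\ell\},\qquad n=\ell^{p+2}.
\]
We write $[w]=|B|^{-1}\sum_{x\in B}w_x$. The boundary of $B$ is small in the sense that
\begin{equation}\label{eq:perim}
P_\ell:=\frac1{2|B|}\sum_{x\in B,\,y\notin B}J(x-y)\le\sum_yJ(y)\min\Big\{1,\frac{|y|_1}\ell\Big\}\le C\ell^{-2\nu}.
\end{equation}

For an integer $s\ge0$, let $\tau_s=\inf\{t\in[0,T]:h_0(t)\ge s\}$, with $\inf\emptyset=\infty$. We call the level $s$
\begin{itemize}
\item {\sl reached} if $\tau_s<\infty$,
\item {\sl quiet} if $s+n$ is reached and $|r_x(t)|\le\eps$ for all $x\in B'$ and $t\in[\tau_s,\tau_{s+n}]$,
\item {\sl loud} if it is reached but not quiet.
\end{itemize}
Lemma~\ref{lem:count} bounds the number of loud levels by the cost. We shall show that, on average, a fixed fraction of the reached levels are loud.

\begin{lemma}[Comparable advances]\label{lem:harnack}
If $\ell$ is large and $s$ is quiet, then $D=M(\tau_{s+n})-M(\tau_s)$ satisfies $|LD|\le2A+2$ on $B'$ and
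\[
\ell+1\le D_x\le\ell^{2p+3}\qquad\text{for all }x\in B.
\]
\end{lemma}
\begin{proof}
The bound on $LD$ follows from $LM=r-f(M)$. Also $D\ge0$ everywhere and $D_0=n$. It thus suffices to show that $D_y+1\le\ell^p(D_x+1)$ for distinct $x,y\in B$.

In the long-range case this follows from $J(x-y)D_y\le(LD)_x+\kappa D_x$. In the short-range case, let $\tilde D\ge0$ be harmonic in $B'$ and equal to $D$ outside. Comparison with a quadratic function gives $|D-\tilde D|\le C\ell^2$. The discrete Harnack inequality \cite[Theorem~1.7.2]{Law} states that the values of a nonnegative harmonic function in a ball are comparable on the concentric ball of half the radius, with a constant depending only on $d$. Hence $D_y\le C(D_x+\ell^2)$.
\end{proof}

In a quiet stretch, the mean force just ahead of the interface cannot be much larger than the mean force just behind it.

\begin{lemma}[Calibration]\label{lem:cal}
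Let $\ell$ be large, let $s$ and $s+n$ be quiet, and put $z=M(\tau_{s+n})$. For $0<b,b'\le\ell$,
\begin{equation}\label{eq:cal}
\frac1b\Big[\int_z^{z+b}f\Big]-\frac1{b'}\Big[\int_{z-b'}^zf\Big]\le2\eps+(b+b')P_\ell .
\end{equation}
\end{lemma}
\begin{proof}
On $[\tau_{s+n},\tau_{s+2n}]$ let $w=\min\{M-z,b\}\mathbf 1_B$. By Lemma~\ref{lem:harnack}, $w$ increases from $0$ to $b\mathbf 1_B$. We have $M\ge z+w$, with equality at $x$ for almost every time at which $\dot w_x>0$. At those times
\[
\eps\ge r_x\ge(Lz)_x+(Lw)_x+f_x(z_x+w_x).
\]
Multiply by $\dot w_x$, average over $B$ and integrate. Since $\sum_x\dot w_x(Lw)_x$ is the derivative of $\frac12\sum_xw_x(Lw)_x$, we obtain
\[
\eps b\ge b\,[Lz]-b^2P_\ell+\Big[\int_z^{z+b}f\Big].
\]
On $[\tau_s,\tau_{s+n}]$ use instead $w=\min\{z-M,b'\}\mathbf 1_B$, which decreases from $b'\mathbf 1_B$ to $0$. Now $M\le z-w$, and $-\eps\le(Lz)_x-(Lw)_x+f_x(z_x-w_x)$ when $\dot w_x<0$. Multiplication by $-\dot w_x$ gives
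\[
-\eps b'\le b'\,[Lz]+b'^2P_\ell+\Big[\int_{z-b'}^zf\Big].
\]
Eliminating $[Lz]$ proves \eqref{eq:cal}.
\end{proof}

Let $\mathcal G_s$ be the $\sigma$-field generated by the initial data, $\tau_s$, the path $u$ stopped at $\tau_s\wedge T$, and the restrictions of all $f_x$ to $(-\infty,M_x(\tau_s\wedge T)]$. Note that $\{s\text{ quiet}\}\in\mathcal G_{s+n}$.

\begin{lemma}[The medium ahead]\label{lem:fresh}
On the event that $s$ is reached, and conditionally on $\mathcal G_s$, the functions
\[
[1,\infty)\ni a\mapsto f_x(M_x(\tau_s)+a),\qquad x\in B,
\]
are independent copies of $f|_{[1,\infty)}$.
\end{lemma}
\begin{proof}
For $\mathbf a\in\R^B$, let $\mathcal F_{\mathbf a}$ be generated by the initial data, the $f_y$ with $y\notin B$, and the $f_x|_{(-\infty,a_x]}$ with $x\in B$. Replacing $f_x$ by $f_x(\cdot\wedge a_x)$ for $x\in B$ gives an $\mathcal F_{\mathbf a}$-measurable solution. By uniqueness, it agrees with $u$ as long as either of the two stays below $\mathbf a$ on $B$. So for $G\in\mathcal G_s$ and $\eta>0$, the event
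\[
G\cap\{\tau_s<\infty\}\cap\{a_x-\eta\le M_x(\tau_s)<a_x\text{ for all }x\in B\}
\]
lies in $\mathcal F_{\mathbf a}$. It is therefore independent of $(f_x(a_x+\cdot)|_{[1,\infty)})_{x\in B}$, which has the asserted law. Sum over $\mathbf a\in(\eta\Z)^B$ and let $\eta\to0$, using the continuity of $f$.
\end{proof}

We distinguish media in which the potential can drop by a large amount from those with a bounded potential.

\begin{lemma}[Two kinds of media]\label{lem:dich}
At least one of the following holds.
\begin{enumerate}
\item[(I)] There is $b>1$ with $\P(\int_1^bf\ge A+1)>0$.
\item[(II)] There is a stationary process $V$ with $V'=-f$, $0\le V\le A+1$ and $\operatorname{ess\,inf}V(0)=0$. Almost surely, for all $a$, the value $V(a)$ is a fixed function of $f(a+\cdot)|_{(-\infty,0]}$, and also a fixed function of $f(a+\cdot)|_{[0,\infty)}$. Moreover $f^2\le2AV$.
\end{enumerate}
\end{lemma}
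\begin{proof}
If (I) fails, then almost surely $\int_a^{a'}f\le A+1$ for all $a<a'$. The processes
\[
U_-(a)=\sup_{a'\le a}\int_{a'}^af,\qquad U_+(a)=\sup_{a'\ge a}\int_a^{a'}f
\]
are then stationary and Lipschitz, with values in $[0,A+1]$. For $a<a'$, both $U_-(a')-U_-(a)$ and $U_+(a)-U_+(a')$ are at least $\int_a^{a'}f$. All three quantities have mean zero, so they agree almost surely. Hence $U_-'=f=-U_+'$.

The constant $U_-+U_+$ is shift invariant. It is deterministic because a process with finite range of dependence is ergodic. Put $V=U_+-\operatorname{ess\,inf}U_+(0)$. The last claim follows from $0\le V(a+f(a)/A)\le V(a)-f(a)^2/(2A)$.
\end{proof}

In case (II) we must show that the interface cannot sit near the bottom of the potential at all sites. The reason is that there are too few nearly harmonic functions.

\begin{lemma}[Entropy]\label{lem:net}
Fix an integer $\beta\ge1$ and $\eta>0$. Let $\Gamma\subset\Z^d$ be a cube with $k^d$ sites, and let $\theta=k^{-p}$. For $\xi\in\R^\Gamma$, let $\mathcal S(\xi)$ be the set of bounded $D:\Z^d\to[0,\infty)$ with
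\[
1\le D\le k^\beta,\qquad LD\le k^\beta,\qquad|LD-\xi|\le2\theta\qquad\text{on }\Gamma .
\]
As $k\to\infty$, uniformly in $\xi$, there is $\mathcal N(\xi)\subset\mathcal S(\xi)$ with at most $\exp(o(k^d))$ elements such that each element of $\mathcal S(\xi)$ is uniformly within $\eta$, on $\Gamma$, of an element of $\mathcal N(\xi)$.
\end{lemma}
\begin{proof}
Let $\Gamma^\circ$ consist of the sites at distance at least $\sqrt k$ from $\Z^d\setminus\Gamma$. For $x\in\Gamma^\circ$ put $e_D(x)=\sum_{y\notin\Gamma}J(x-y)D_y$. Suppose that $D,D'\in\mathcal S(\xi)$ satisfy
\begin{equation}\label{eq:class}
|D-D'|\le\theta\ \text{ on }\Gamma\setminus\Gamma^\circ,\qquad|e_D-e_{D'}|\le3\theta\ \text{ on }\Gamma^\circ .
\end{equation}
Then $w=(D-D')\mathbf 1_{\Gamma^\circ}$ satisfies $|Lw|\le(7+\kappa)\theta$ on $\Gamma^\circ$. Moreover
\[
\max|w|\le k^{p-1}\max_{\Gamma^\circ}|Lw|.
\]
In the short-range case this follows by comparison with a parabola. In the long-range case, at a maximum point $x$ of $|w|$ all terms of $(Lw)_x$ have the same sign, and $w$ vanishes at $x+(k,0,\dots,0)$. Hence $|(Lw)_x|\ge k^{-d-\alpha}|w_x|$. In both cases $|D-D'|\le(7+\kappa)/k\le\eta$ on $\Gamma$ for large $k$.

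It remains to split $\mathcal S(\xi)$ into $\exp(o(k^d))$ classes on which \eqref{eq:class} holds. The first condition needs at most $\exp(Ck^{d-1/2}\log k)$ classes. The second is void in the short-range case, where $e_D=0$.

In the long-range case, $0\le e_D\le LD+\kappa D\le(1+\kappa)k^\beta$ on $\Gamma^\circ$. Cover $\Gamma^\circ$ by $O(k^{3d/4})$ Euclidean balls of radius $k^{1/4}$ centered in $\Gamma^\circ$, and extend $e_D$ to these balls by the same formula. On a ball with center $x$, the derivatives of order $i$ of $|\cdot-y|^{-d-\alpha}$, $y\notin\Gamma$, are bounded by $C_ik^{-i/2}J(x-y)$. Since $D\ge0$, we get $|\nabla^ie_D|\le C_ik^{\beta-i/2}$.

Take $i=4(\beta+p+1)$. On each ball, $e_D$ differs from its Taylor polynomial of degree $i-1$ by at most $Ck^{\beta-i/4}\le\theta$. The coefficients are $O(k^\beta)$, and fixing them to precision $k^{-p-i}$ fixes the polynomial on the ball to within $\theta$. So the second condition needs at most $\exp(Ck^{3d/4}\log k)$ classes.
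\end{proof}

\begin{proposition}[Loud levels are frequent]\label{prop:two}
There are $\ell$, $\eps$ and $q>0$ such that, for all $T$ and $s$,
\[
q\,\P(s\text{ reached})\le\P(s\text{ loud})+\P(s+n\text{ loud}).
\]
\end{proposition}
\begin{proof}
Write $z=M(\tau_{s+n})$ and $D=z-M(\tau_s)$ when $s+n$ is reached. We construct events $G_1\subset\{s\text{ reached}\}$, $E\in\mathcal G_{s+n}$ and $G_2$, and constants $q_1,q_2>0$, such that
\begin{enumerate}
\item[(a)] $\P(G_1)\ge q_1\P(s\text{ reached})$ and $G_1\cap\{s\text{ quiet}\}\subset E\subset\{s\text{ quiet}\}$,
\item[(b)] $\P(E\cap G_2)\ge q_2\P(E)$ and $s+n$ is loud on $E\cap G_2$.
\end{enumerate}
Then $q_1\P(s\text{ reached})\le\P(s\text{ loud})+\P(E)$, and the claim follows with $q=q_1q_2$.

\smallskip\noindent\textit{Step 1: Case (I).}
Take $b$ from Lemma~\ref{lem:dich} and an integer $j\ge10Ab$. Put $b'=j^2$ and $\eps=1/(8b)$. Choose $\ell\ge\max\{b,b'\}$ so large that Lemma~\ref{lem:harnack} applies and $(b+b')P_\ell<1/(4b)$.

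Divide $[1,\infty)$ into blocks of length $j$, separated by gaps of length one. Let $G_1$ be the event that $s$ is reached and
\[
\int_If_x(M_x(\tau_s)+a)\,da\le0
\]
for all $x\in B$ and all blocks $I$ meeting $[1,\ell^{2p+3}]$. By Lemma~\ref{lem:fresh}, these finitely many integrals are conditionally independent and centered, with a fixed law. This gives $q_1>0$.

If $s$ is quiet, then $[D_x-b',D_x]\subset[1,\ell^{2p+3}]$ for $x\in B$. Besides complete blocks, this interval meets at most two further blocks and at most $j+2$ gaps. On $G_1$ we thus have $\int_{z_x-b'}^{z_x}f_x\le5Aj\le b'/(2b)$. So (a) holds with
\[
E=\{s\text{ quiet}\}\cap\Big\{\frac1{b'}\Big[\int_{z-b'}^zf\Big]\le\frac1{2b}\Big\}.
\]
Let $G_2$ be the event that $\int_{z_x+1}^{z_x+b}f_x\ge A+1$ for all $x\in B$. Lemma~\ref{lem:fresh}, applied at level $s+n$, gives $q_2>0$. On $G_2$ we have $\int_{z_x}^{z_x+b}f_x\ge1$. So on $E\cap G_2$ the left side of \eqref{eq:cal} is at least $1/(2b)$, which exceeds the right side. Hence $s+n$ is loud.

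\smallskip\noindent\textit{Step 2: Case (II), proof of (a).}
Let $V_x$ be the potential of $f_x$. Since $f\not\equiv0$, there is $v_*>0$ with $q_*:=\P(V(0)\le2v_*)<1$. Fix an integer $j$ with $j\nu>d+2p$. For a large integer $k$ put
\[
\ell=k^j,\qquad\theta=k^{-p},\qquad\zeta=\frac{\theta^2}{8Ak^d},\qquad\eps=\min\Big\{\frac\theta2,\frac\zeta8\Big\}.
\]
Partition $B$ into cubes $\Gamma$ with $k^d$ sites. We use Lemma~\ref{lem:net} with $\beta=j(2p+3)$ and $\eta=v_*/A$. Let $\xi^\Gamma$ be the restriction of $-LM(\tau_s)$ to $\Gamma$, rounded down to multiples of $\theta$. It is $\mathcal G_s$-measurable and takes countably many values.

Let $G_1$ be the event that $s$ is reached and that, for every $\Gamma$ and every $D'\in\mathcal N(\xi^\Gamma)$, some $x\in\Gamma$ has
\[
V_x(M_x(\tau_s)+D'_x)>2v_* .
\]
Since $D'\ge1$ on $\Gamma$, Lemmas~\ref{lem:fresh} and \ref{lem:dich} show that, for fixed $D'$, these values are conditionally independent copies of $V(0)$. When $s$ is reached, the conditional probability that $G_1$ fails is at most $\ell^d\exp(o(k^d))\,q_*^{k^d}$. We may therefore take $q_1=1/2$ for large $k$.

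Suppose that $G_1$ occurs and $s$ is quiet, and fix $\Gamma$. If $|(Lz)_x|>\theta$ for some $x\in\Gamma$, then $|f_x(z_x)|\ge\theta-\eps\ge\theta/2$, and so $V_x(z_x)\ge\theta^2/(8A)$. Otherwise $D\in\mathcal S(\xi^\Gamma)$ by Lemma~\ref{lem:harnack}. Comparing $D$ with a nearby element of $\mathcal N(\xi^\Gamma)$, we then find $x\in\Gamma$ with
\[
V_x(z_x)>2v_*-A\eta=v_*\ge\theta^2/(8A),
\]
provided $k$ is large. As $V\ge0$, averaging over $B$ shows that (a) holds with
\[
E=\{s\text{ quiet}\}\cap\{[V(z)]\ge\zeta\}.
\]
This event lies in $\mathcal G_{s+n}$ by Lemma~\ref{lem:dich}.

\smallskip\noindent\textit{Step 3: Case (II), proof of (b).}
Let $G_2$ be the event that $V_x(z_x+1)\le\zeta/2$ for all $x\in B$. By Lemmas~\ref{lem:fresh} and \ref{lem:dich}, we may take $q_2=\P(V(0)\le\zeta/2)^{|B|}>0$. If $s+n$ were quiet on $E\cap G_2$, then \eqref{eq:cal} with $b=1$ and $b'=\ell^\nu$, together with \eqref{eq:perim}, would give
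\[
\frac\zeta2-(A+1)\ell^{-\nu}\le\frac\zeta4+C\ell^{-\nu}.
\]
This is false for large $k$, because $\zeta=k^{-d-2p}/(8A)$ and $\ell^{-\nu}=k^{-j\nu}$.
\end{proof}

\begin{theorem}[Friction inequality]\label{thm:friction}
In a random medium, \eqref{eq:friction} holds with a constant $C_*$ depending only on $d$, $J$ and the law of $f$.
\end{theorem}
\begin{proof}
At least $h_0(T)$ levels are reached. For at most $n$ of them, $s+n$ is not reached. For any other loud level $s$, the set $S$ of Lemma~\ref{lem:count} contains a time $t$ with $s\le\lfloor h_0(t)\rfloor\le s+n$. The number of loud levels is therefore at most
\[
n+(n+1)Z_0(S)\le n+C\sum_{x\in B'}R_x .
\]
Summing Proposition~\ref{prop:two} over $s$ gives $q\av{h(T)}\le2n+2C|B'|\av R$.
\end{proof}

\section{Lower and Upper Bounds in Periodic Media}\label{sec:periodic}

\begin{proposition}[Lower bound]\label{prop:perlow}
In a $\delta$-strong periodic medium, \eqref{eq:friction} holds with $C_*$ depending only on $\kappa,A,\delta$. In the media of Theorem~\ref{thm:per}(2), it holds with $C_*$ depending only on $J$ and the medium.
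\end{proposition}
\begin{proof}
Suppose first that the medium is $\delta$-strong. For each integer $j\ge0$ with $3j+2\le h_0(T)$, the function $M_0$ crosses an integer translate of the interval $[a,a']$ from \eqref{eq:strong} while $h_0\in[3j,3j+2]$. No other coordinate of $M$ decreases, so $r_0$ increases by at least $\delta$ during the crossing. Apply Lemma~\ref{lem:count} with $B'=\{0\}$ and $\eps=\min\{1,\delta/3\}$. We obtain $h_0(T)\le2+3Z_0(S)\le2+CR_0$.

Now let $f_x(a)=\sigma\sin2\pi(a+\varphi_x)$. We claim that the $N$-periodic solutions of $Lw+f(w)=0$ are isolated. Otherwise, the curve selection lemma for real analytic sets gives a nonconstant analytic curve $w(t)$ of solutions. Among the power series $2\pi i(w_x(t)-w_x(0))$, choose a maximal family $y_1,\dots,y_j$ that is linearly independent over $\mathbb Q$. Then $j\ge1$, and every $(Lw)_x$ lies in $\mathbb C(y_1,\dots,y_j)$. By the equilibrium equation, each $e^{y_l}$ satisfies a quadratic equation over this field. Hence $\mathbb C(y_1,\dots,y_j,e^{y_1},\dots,e^{y_j})$ has transcendence degree at most $j$ over $\mathbb C$. Ax's theorem \cite{Ax} states that this degree is at least $j+1$ for any $\mathbb Q$-linearly independent $y_1,\dots,y_j\in t\,\mathbb C[[t]]$. This proves the claim.

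There are thus countably many equilibria, and we can choose $a_*$ that is not the value $w_0$ of any of them. The set of $N$-periodic $w$ with $w_0=a_*$ and $\|Lw+f(w)\|_\infty\le1$ is compact, because $L$ is invertible modulo constants. So there is $\eps\in(0,1)$ with $\|Lw+f(w)\|_\infty>\eps$ whenever $w_0\in a_*+\Z$. Lemma~\ref{lem:count}, with a ball $B'$ containing a period cell, gives
\[
h_0(T)\le1+Z_0(S)\le1+C\sum_{x\in B'}R_x.
\]
In both cases we conclude by averaging over the finitely many translates of the medium.
\end{proof}

The upper bound adapts the fixed point argument that Katriel \cite{Kat} used for homogeneous rings.

\begin{proposition}[Upper bound]\label{prop:perup}
Consider a periodic medium, with $m>0$ and $\mathcal K=0$. If
\[
F\ge2\min\big\{A,\gamma\sqrt{\Lambda/m}\big\},
\]
then there are $v>0$ and an $N$-periodic solution with $u(t+1/v)=u(t)+1$.
\end{proposition}
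\begin{proof}
We look for $u_x(t)=vt+w_x(vt)$ with $v\in I=[F/(2\gamma),F/\gamma]$. Here $w$ lies in the space $\mathcal H$ of mean-zero functions in $L^2((\Z/N\Z)^d\times\R/\Z)$. The measure is normalized, $\|\cdot\|$ is its norm, $\vartheta$ is the second variable, and a bar denotes the mean. Put
\[
\phi_x(\vartheta)=f_x(\vartheta+w_x(\vartheta)),\qquad \mathcal P_v=mv^2\partial_\vartheta^2+\gamma v\partial_\vartheta-L .
\]
The Fourier multipliers of $\mathcal P_v$ are $\lambda-m\omega^2+i\gamma\omega$, with $\lambda\in[0,2\kappa]$ and $\omega\in2\pi v\Z$. They vanish only on constants. Thus $\mathcal P_v^{-1}$ is defined on $\mathcal H$, depends continuously on $v\in I$, and gains two derivatives in $\vartheta$.

Let $\Pi$ be the nearest-point projection of $\R$ onto $I$. The map
\[
(w,v)\mapsto\Big(\mathcal P_v^{-1}(\phi-\bar\phi),\ \Pi\big((F+\bar\phi)/\gamma\big)\Big)
\]
is continuous on $\mathcal H\times I$ and has precompact range. By Schauder's theorem it has a fixed point. This solves \eqref{eq:main} if the projection is inactive, that is, if $0\le-\bar\phi\le F/2$.

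Multiply $\mathcal P_vw=\phi-\bar\phi$ by $1+\partial_\vartheta w$ and take the mean. Since each $f_x$ has mean zero, we get
\[
-\bar\phi=\gamma v\|\partial_\vartheta w\|^2\ge0 .
\]
If $F\ge2A$, then $-\bar\phi\le A\le F/2$. Otherwise $mv^2\ge\Lambda$, so that $m\omega^2-\lambda\ge m\omega^2/2$ for all $\omega\ne0$. Parseval's identity then gives
\[
\|\partial_\vartheta w\|\le\frac{A}{\pi mv^2}\le\frac1\pi,
\]
and again $-\bar\phi\le F/\pi^2\le F/2$.
\end{proof}

\end{document}
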